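\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{From Two Extreme Components to the\\ Clebsch--Gordan Coefficients of $sl_{-1}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Tsujimoto, Vinet and Zhedanov that the Clebsch--Gordan coefficients (CGC) of $sl_{-1}(2)$ are normalized dual $-1$ Hahn polynomials. It rests on the remark that the raising operator of the coproduct leaves the first and last coefficients of a homogeneous polynomial unchanged. The normalization then follows from the ratio and the product of two components of an eigenvector, and no sum has to be evaluated. The orthogonality relation of the dual $-1$ Hahn polynomials is obtained as a consequence. The weights and the generating function are each given by one formula, valid for all parities.
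\end{abstract}

\section{Introduction}

Coupling coefficients of algebras are a classical source of orthogonal polynomials. To recognize the family is usually easy, since the Casimir operator supplies a three-term recurrence relation. More work goes into the normalization, which amounts to finding the orthogonality measure, and this part is often borrowed from the theory of special functions.

The algebra $sl_{-1}(2)$ is a case in point. Tsujimoto, Vinet and Zhedanov \cite{TVZ} introduced it and showed that its CGC are dual $-1$ Hahn polynomials multiplied by the square roots of their weights. They take these weights from \cite{Hahn}, where they are extracted from the orthogonality relation of the dual $q$-Hahn polynomials by two $q\to-1$ limits, one for each parity of the level. They also find a generating function by solving a differential-difference equation in four cases.

Genest, Vinet and Zhedanov \cite{GVZ} gave a second proof through the symmetry algebra of the problem, again with the weights of \cite{Hahn}. The formula is recorded with explicit phases in \cite{KLV}. Bergeron and Vinet \cite{BV} derived generating functions from coherent states and from the wavefunctions of the Dunkl oscillator. For $sl(2)$, a brief derivation of the recurrence relation appears in the recent paper \cite{CPV}, where the orthogonality data are likewise quoted.

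Our tools are known. Building the coupled states from lowest weight vectors is the textbook method, called the Fischer decomposition in Dunkl analysis (see \cite{DGV}). For $sl_{-1}(2)$, these vectors and their first raised states were computed in \cite{BV}. The recurrence relation is that of \cite{TVZ}. We also use the classical formula for the product of the extreme components of an eigenvector of a Jacobi matrix \cite[Chapter~7]{Parlett}. For a mirror-symmetric matrix the two components agree up to sign, so that the weights are determined by the spectrum. Vinet and Zhedanov exploit this in \cite{PST,HahnPST}; here it corresponds to coupling two equal representations.

The aim of this note is to point out that mirror symmetry is not needed. For any two representations, the ratio of the extreme components can be read off from the lowest weight vector. The dual $q$-Hahn orthogonality and its two limits are then replaced by the division of \eqref{product} by \eqref{ratio}. The same vectors give the spectrum and the generating function, with no auxiliary algebra, integral or differential equation. Everything used is proved below, in the full parameter range of \cite{TVZ}; only definitions are taken from the literature. The results are formulas \eqref{qk}, \eqref{weights}, \eqref{CGC} and \eqref{gen}.

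\section{The $sl_{-1}(2)$ algebra and its coproduct in the Fock--Bargmann realization}

The algebra has generators $J_0$, $J_\pm$, $R$ and relations
\begin{equation}\label{rel}
[J_0,J_\pm]=\pm J_\pm,\quad \{J_+,J_-\}=2J_0,\quad [R,J_0]=0,\quad \{R,J_\pm\}=0,\quad R^2=I,
\end{equation}
where braces denote the anticommutator. Its Casimir operator is $Q=SR$, with $S=J_+J_--J_0+1/2$. We only need to know that $Q$ commutes with $J_+$. This holds because $J_+$ anticommutes with $R$ and also with $S$:
\[
SJ_+=J_+(2J_0-J_+J_-)-J_+(J_0+1/2)=-J_+S .
\]

For $\mu>-1/2$ and any integer $n$, put $[n]_\mu=n+\mu(1-(-1)^n)$. Then $[0]_\mu=0$ and $[n]_\mu>0$ for $n\ge1$. We write $[n]_\mu!=[1]_\mu\cdots[n]_\mu$, empty products being $1$. The discrete series representation $(\mu,\epsilon)$, $\epsilon=\pm1$, acts on an orthonormal basis $e_0,e_1,\dots$ by
\begin{gather*}
J_0e_n=(n+\mu+1/2)e_n,\qquad Re_n=\epsilon(-1)^ne_n,\\
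J_+e_n=\sqrt{[n+1]_\mu}\,e_{n+1},\qquad J_-e_n=\sqrt{[n]_\mu}\,e_{n-1}.
\end{gather*}
Two representations are coupled by
\[
\tilde J_0=J_0\otimes I+I\otimes J_0,\qquad \tilde J_\pm=J_\pm\otimes R+I\otimes J_\pm,\qquad \tilde R=R\otimes R .
\]
These operators obey \eqref{rel}, the cross terms in $\{\tilde J_+,\tilde J_-\}$ being $J_\pm\otimes\{R,J_\mp\}=0$. Moreover $\tilde J_+$ and $\tilde J_-$ are adjoint to each other.

As in \cite{TVZ}, we couple $(\mu_1,1)$ and $(\mu_2,1)$ with arbitrary $\mu_1,\mu_2>-1/2$. We abbreviate $[n]_{\mu_i}$ to $[n]_i$, and identify the tensor product with the polynomials in $x$, $y$ through
\begin{equation}\label{mono}
e_a\otimes e_b=\frac{x^ay^b}{\sqrt{[a]_1!\,[b]_2!}} .
\end{equation}
The ladder operators become
\begin{gather}
(\tilde J_+f)(x,y)=xf(x,-y)+yf(x,y),\label{up}\\
\tilde J_-\,x^ay^b=(-1)^b[a]_1\,x^{a-1}y^b+[b]_2\,x^ay^{b-1}.\label{down}
\end{gather}
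The property on which the proof turns is visible in \eqref{up}:
\begin{equation}\label{ends}
(\tilde J_+f)(0,1)=f(0,1),\qquad (\tilde J_+f)(1,0)=f(1,0).
\end{equation}

Let $V_N$ be the space of homogeneous polynomials of degree $N$, with orthonormal basis $\psi_s=e_s\otimes e_{N-s}$, $s=0,\dots,N$. On $V_N$ we have $\tilde J_0=N+\mu_1+\mu_2+1$ and $\tilde R=(-1)^N$. The total Casimir operator therefore restricts to the symmetric operator
\begin{equation}\label{QN}
\tilde Q=(-1)^N\bigl(\tilde J_+\tilde J_--N-\mu_1-\mu_2-1/2\bigr)\qquad\text{on }V_N .
\end{equation}
The Clebsch--Gordan problem is to find its eigenvalues and to expand its unit eigenvectors in the basis $\psi_s$.

\section{Lowest weight vectors and the spectrum of the Casimir operator}

Consider $h_k=\sum_{s=0}^kc_{s,k}\,x^sy^{k-s}$ with $c_{0,k}=1$. By \eqref{down}, the equation $\tilde J_-h_k=0$ reads
\begin{equation}\label{two}
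[s]_1\,c_{s,k}=(-1)^{k-s+1}[k-s+1]_2\,c_{s-1,k},
\end{equation}
and is solved by
\begin{equation}\label{c}
c_{s,k}=\prod_{i=1}^s(-1)^{k-i+1}\frac{[k-i+1]_2}{[i]_1}.
\end{equation}
This product vanishes for $s>k$, so that both formulas may be used for all $s\ge1$. Now set
\[
F_{N,k}=\tilde J_+^{\,N-k}h_k\in V_N,\qquad k=0,\dots,N .
\]
According to \eqref{ends}, the coefficients of $y^N$ and $x^N$ in $F_{N,k}$ do not depend on $N$:
\begin{equation}\label{Fends}
F_{N,k}(0,1)=1,\qquad F_{N,k}(1,0)=c_{k,k}=\pm\frac{[k]_2!}{[k]_1!}.
\end{equation}
In particular $F_{N,k}\ne0$.

Since $\tilde J_-h_k=0$, formula \eqref{QN} on $V_k$ gives $\tilde Qh_k=q_kh_k$ with
\begin{equation}\label{qk}
q_k=(-1)^{k+1}(\mu_1+\mu_2+k+1/2).
\end{equation}
As $\tilde Q$ commutes with $\tilde J_+$, we also have $\tilde QF_{N,k}=q_kF_{N,k}$. The $q_k$ are distinct, because $|q_k-q_j|$ equals $|k-j|$ when $k-j$ is even and $2\mu_1+2\mu_2+j+k+1>0$ when $k-j$ is odd. Hence $q_0,\dots,q_N$ make up the whole spectrum of $\tilde Q$ on the $(N+1)$-dimensional space $V_N$, and the vectors
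\begin{equation}\label{Wdef}
\Phi_{N,k}=\frac{F_{N,k}}{\|F_{N,k}\|}=\sum_{s=0}^NW_{s;N,k}\,\psi_s,\qquad k=0,\dots,N,
\end{equation}
form an orthonormal eigenbasis. The real numbers $W_{s;N,k}$ are the CGC. By \eqref{Fends}, the phases chosen here are those for which $W_{0;N,k}>0$.

\section{The Clebsch--Gordan coefficients and the dual $-1$ Hahn polynomials}

The monic dual $-1$ Hahn polynomials \cite{Hahn} are defined by $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{rec}
P_{s+1}(t)+b_sP_s(t)+u_sP_{s-1}(t)=tP_s(t),
\end{equation}
where
\[
u_s=4[s]_1[N-s+1]_2,\qquad b_s=2\bigl([s]_1+[N-s]_2-N-\mu_1-\mu_2-1/2\bigr).
\]
In the notation of \cite{TVZ,Hahn} they are $R_s^{(-1)}(t;\alpha,\beta,N)$, with $(\alpha,\beta)=(2\mu_2+N+1,\,2\mu_1+N+1)$ for even $N$ and $(\alpha,\beta)=(2\mu_1,2\mu_2)$ for odd $N$.

Fix $N$ and $k$, and write $W_s=W_{s;N,k}$. The matrix of $\tilde J_+\tilde J_-$ in the basis $\psi_s$ is the Gram matrix of the vectors
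\[
\tilde J_-\psi_s=(-1)^{N-s}\sqrt{[s]_1}\;e_{s-1}\otimes e_{N-s}+\sqrt{[N-s]_2}\;e_s\otimes e_{N-s-1}.
\]
By \eqref{QN}, the matrix of $2(-1)^N\tilde Q$ is therefore tridiagonal, with diagonal entries $b_s$ and with
\[
A_s=(-1)^{N-s}\sqrt{u_s}
\]
in the positions $(s-1,s)$ and $(s,s-1)$. With $t_k=2(-1)^Nq_k$ and $A_0=A_{N+1}=0$, the eigenvalue equation is
\[
A_{s+1}W_{s+1}+b_sW_s+A_sW_{s-1}=t_kW_s .
\]
Multiplying it by $A_1\cdots A_s$, we see that the numbers $A_1\cdots A_sW_s$ obey \eqref{rec} at $t=t_k$. Thus
\begin{equation}\label{WP}
A_1\cdots A_s\,W_s=W_0\,P_s(t_k),\qquad s=0,\dots,N .
\end{equation}

To find $W_0$, we compute the ratio and the product of $W_N$ and $W_0$. The ratio is given by \eqref{mono} and \eqref{Fends}:
\begin{equation}\label{ratio}
\frac{|W_N|}{W_0}=\frac{[k]_2!}{[k]_1!}\sqrt{\frac{[N]_1!}{[N]_2!}} .
\end{equation}
The product is
\begin{equation}\label{product}
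|W_N|\,W_0=\frac{\sqrt{[N]_1!\,[N]_2!}}{\prod_{j\ne k}|q_k-q_j|},
\end{equation}
where $j$ runs over $0,\dots,N$. To see this, evaluate in two ways the corner entry $(\psi_N,G\psi_0)$ of the operator $G=\prod_{j\ne k}(\tilde Q-q_j)$ on $V_N$. First, $G$ is $\prod_{j\ne k}(q_k-q_j)$ times the orthogonal projector onto $\Phi_{N,k}$, so the entry is $W_NW_0\prod_{j\ne k}(q_k-q_j)$. Second, $G$ is $\tilde Q^N$ plus a combination of lower powers, and a tridiagonal matrix needs $N$ steps to lead from $\psi_0$ to $\psi_N$. The entry is hence the product of the subdiagonal elements $\pm\sqrt{[s]_1[N-s+1]_2}$ of $\tilde Q$, which is $\pm\sqrt{[N]_1!\,[N]_2!}$.

Dividing \eqref{product} by \eqref{ratio}, we get $W_0^2=w_k$, where
\begin{equation}\label{weights}
w_k=\frac{[k]_1!\,[N]_2!}{[k]_2!\,\prod_{j\ne k}|q_k-q_j|}.
\end{equation}
Together with \eqref{WP}, this proves the theorem of \cite{TVZ} in the following explicit form.

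\medskip
\emph{For all $\mu_1,\mu_2>-1/2$ and $N\ge0$, the operator $\tilde Q$ has the simple eigenvalues $q_0,\dots,q_N$ on $V_N$, and the Clebsch--Gordan coefficients are}
\begin{equation}\label{CGC}
W_{s;N,k}=(-1)^{Ns-s(s+1)/2}\sqrt{\frac{w_k}{u_1\cdots u_s}}\;P_s\bigl(2(-1)^Nq_k\bigr),\qquad 0\le s,k\le N,
\end{equation}
\emph{where the $P_s$ are the dual $-1$ Hahn polynomials and $q_k$, $w_k$ are given by \eqref{qk}, \eqref{weights}.}
\medskip

The $w_k$ are indeed the weights of these polynomials. The matrix $(W_{s;N,k})$ connects two orthonormal bases, so its rows are orthonormal, and by \eqref{CGC} this says that
\[
\sum_{k=0}^Nw_k\,P_r(t_k)P_s(t_k)=u_1\cdots u_s\,\delta_{rs},\qquad 0\le r,s\le N .
\]
The equations with $r=0$ determine the weights, since the matrix $(P_s(t_k))$ is invertible. The points $t_k$ are the nodes of \cite{Hahn}, listed in reverse order when $N$ is even. Formula \eqref{weights} thus gives at once the four families of weights found there, scaled to total mass $1$.

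Two special cases may be noted. When $\mu_1=\mu_2$, the factorials of $k$ cancel in \eqref{weights} and we recover the mirror-symmetric weights of \cite{HahnPST}. When $\mu_1=\mu_2=0$, the $q_k$ fill an arithmetic progression of step $2$. The weight of its $m$-th point, $m=0,\dots,N$, is then $2^{-N}\binom Nm$, that of the Krawtchouk polynomials, in agreement with \cite{TVZ}.

\section{The generating function of the Clebsch--Gordan coefficients}

The polynomial $F_{N,k}$ is already a generating function. From \eqref{mono}, \eqref{Wdef} and $F_{N,k}(0,1)=1$ we have
\begin{equation}\label{genW}
\sum_{s=0}^N\frac{W_{s;N,k}\,z^s}{\sqrt{[s]_1!\,[N-s]_2!}}=\sqrt{\frac{w_k}{[N]_2!}}\;F_{N,k}(z,1).
\end{equation}
(The factorials on the left are absent if the CGC are referred to the unnormalized monomials.) It remains to write $F_{N,k}(z,1)$ in hypergeometric notation. Put
\[
E_n(z)={}_2F_1\!\left(\genfrac{}{}{0pt}{}{-\frac12[n]_2,\,-\frac12[n-1]_2}{\mu_1+\frac12};-z^2\right),\qquad
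O_n(z)=z\;{}_2F_1\!\left(\genfrac{}{}{0pt}{}{-\frac12[n-1]_2,\,-\frac12[n-2]_2}{\mu_1+\frac32};-z^2\right).
\]
For $n\ge0$ these series terminate, except possibly $O_0$, which will only occur with coefficient zero. Let $n$ be whichever of $k$, $k+1$ has the parity of $N$. We claim that
\begin{equation}\label{gen}
F_{N,k}(z,1)=(1+z^2)^{(N-n)/2}\left(E_n(z)+(-1)^k\Bigl(n-k+\frac{[k]_2}{2\mu_1+1}\Bigr)O_n(z)\right).
\end{equation}
By \eqref{up}, the operator $\tilde J_+^{\,2}$ is multiplication by $x^2+y^2$. It is therefore enough to treat $N=k$ and $N=k+1$. In both cases we use $[m+2j]_i=[m]_i+2j$.

For $N=k$, two applications of \eqref{two} give
\[
c_{s+2,k}=-\frac{[k-s]_2\,[k-s-1]_2}{[s+1]_1\,[s+2]_1}\,c_{s,k}
=-\frac{\bigl(j-\frac12[k-p]_2\bigr)\bigl(j-\frac12[k-p-1]_2\bigr)}{(j+1)\bigl(j+\mu_1+p+\frac12\bigr)}\,c_{s,k},
\]
where $s=2j+p$ with $p\in\{0,1\}$. This is the recursion for the coefficients of $E_k$ when $p=0$ and of $O_k$ when $p=1$. The initial values are $c_{0,k}=1$ and $c_{1,k}=(-1)^k[k]_2/(2\mu_1+1)$, whence
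\begin{equation}\label{hk}
h_k(z,1)=E_k(z)+(-1)^k\frac{[k]_2}{2\mu_1+1}\,O_k(z),
\end{equation}
as claimed.

For $N=k+1$, note from \eqref{c} that $[s]_1\,c_{s,k+1}=(-1)^{k+1}[k+1]_2\,c_{s-1,k}$. By this identity, \eqref{up} and \eqref{two}, the coefficient of $x^sy^{k+1-s}$ in $\tilde J_+h_k$ is
\[
c_{s,k}+(-1)^{k-s+1}c_{s-1,k}=(-1)^s\,\frac{[s]_1+[k+1-s]_2}{[k+1]_2}\;c_{s,k+1}.
\]
This also holds for $s=0$, with $c_{-1,k}=0$. The numerator equals $[k+1]_2$ for even $s$ and $2\mu_1+1+[k]_2$ for odd $s$. Thus $(\tilde J_+h_k)(z,1)$ is obtained from $h_{k+1}(z,1)$ by keeping the even part and multiplying the odd part by $-(2\mu_1+1+[k]_2)/[k+1]_2$. In view of \eqref{hk},
\[
(\tilde J_+h_k)(z,1)=E_{k+1}(z)+(-1)^k\Bigl(1+\frac{[k]_2}{2\mu_1+1}\Bigr)O_{k+1}(z),
\]
and \eqref{gen} is proved.

Since $[m]_2$ is $m$ for even $m$ and $m+2\mu_2$ for odd $m$, the four choices of parity for $N$ and $k$ turn \eqref{gen} into the four generating functions of \cite[Section~6]{TVZ}.

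\end{document}
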